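\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}
\def\d{\operatorname{d}\!}\def\<{\langle}\def\>{\rangle}
\def\Tr{\operatorname{Tr}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\Lik{\mathcal{L}}\def\gG{{\mathbf G}}\def\Klm{{\mathfrak X}}
\def\sH{{\sf H}}\def\sE{{\sf E}}\def\sS{{\sf S}}\def\sT{{\sf T}}\def\sN{{\sf N}}
\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}\def\Reals{\mathbb R}\def\Cmplx{\mathbb C}
\def\Proof{\par\noindent{\bf Proof.} }\def\qed{\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Maximum likelihood covariant measurements for mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the covariant measurements of maximum likelihood for mixed input states, a problem left open by Chiribella, D'Ariano, Perinotti and Sacchi. Let a Lie group act on a smooth state of any rank, with compact stability subgroup and an orbit of dimension $k$. We show that the maximum likelihood for $N$ copies is $(N/2\pi)^{k/2}(\det V_*)^{-1/2}$, up to a factor tending to one. Here $V_*$ is the covariance matrix of least determinant allowed by Holevo's bound for one copy. We construct measurements attaining this value, and prove that all covariant measurements attaining it have asymptotically normal errors with covariance $V_*/N$. For mixed Gaussian states and any linear space of displacements the formula is exact for every $N$, and a Gaussian measurement is optimal. Without symmetry, the method gives a quantum version of the Shtarkov-Rissanen formula. Closed expressions are obtained for phases, directions, eigenbases and displacements.
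\end{abstract}
\maketitle

\section{Introduction}
A quantum system which has been rotated, displaced or shifted in phase keeps a record of the transformation. Reading this record as well as possible is a basic task of quantum estimation theory \cite{Helstrom,Holevo}. One of the oldest figures of merit for the task is the likelihood, that is, the probability density of the estimate at the true value. It needs no choice of a cost function, and it plays for a continuous parameter the role that the probability of success plays for a finite set of hypotheses.

For pure input states, Chiribella, D'Ariano, Perinotti and Sacchi \cite{CDPS} found the covariant measurement of maximum likelihood, for square-summable representations of unimodular groups. They later included nonunimodular groups \cite{CDPS2}. The conclusions of Ref.~\cite{CDPS} pose the case of mixed states as an open problem. Solutions are known in special situations, such as irreducible representations \cite{Holevo} and states with suitably aligned phases \cite{CDPS}. In general one has optimality conditions and semidefinite programs \cite{YKL,Eldar,Piani,Meyer}, and a description of the extremal covariant measurements \cite{CD}. These are posed on the space of all $N$ copies, and do not tell how the optimum depends on the state and on $N$.

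For the mean square error, the many-copy theory is well developed. The Holevo bound is attainable \cite{HM,YFG,YCH}, and local asymptotic normality reduces the problem to the displacement of a Gaussian state \cite{KG,BGN,FY}. Two obstacles prevent the use of these results for the likelihood. First, they give convergence of distributions, which does not control a density at a single point. Second, the limiting problem is itself a maximum likelihood problem for a mixed state and a reducible representation.

In this paper we remove both obstacles. For an orbit of dimension $k$ we prove that the maximum likelihood with $N$ copies is
\begin{equation}\label{main}
\Lik_N=\Big(\frac N{2\pi}\Big)^{k/2}\frac{1+o(1)}{\sqrt{\det V_*}}\,,
\end{equation}
where $V_*$ solves a convex problem involving one copy. The state may have any rank, the Hilbert space may be infinite dimensional, and the group may be noncompact or nonunimodular. We also prove that maximizing the likelihood forces the errors to be asymptotically normal. For this criterion, that answers Helstrom's question of when quantum estimators are asymptotically normal \cite{Helstrom,Gill}. For Gaussian states under displacements we obtain the exact optimum, already for one copy.

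The bound behind Eq.~(\ref{main}) needs no symmetry. It gives the least trace of an operator dominating all the states $\rho_x^{\otimes N}$ of a smooth family. For commuting states this is Shtarkov's sum \cite{Shtarkov}, whose asymptotics is due to Rissanen \cite{Rissanen}. Hayashi solved the related minimax problem for the relative entropy, for the family of all states \cite{Hayashi}. To our knowledge neither the constant for general noncommuting families nor the two results just described were known.

Several of our tools are borrowed. Dominating operators are the dual variables of Refs.~\cite{YKL,Holevo}. Optimization over purifications is a standard device for the Fisher information \cite{FI}, and Zhou has recently given a formulation of the Holevo bound through purifications \cite{Zhou}. Coherent states as limits of pure tensor powers appear in Ref.~\cite{BGN}. Two-stage measurements of collective observables are used in Refs.~\cite{GM,HM,YFG}. The new steps are a continuity property of dominating operators, and an explicit dominating operator for the purification selected by $V_*$.

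Section \ref{s:problem} formulates the problem. Section \ref{s:bounds} treats dominating operators, and Section \ref{s:purif} the choice of the purification. The main theorems are stated and proved in Section \ref{s:maxlik}. Section \ref{s:examples} contains examples, including one where separable measurements fall short. Two measure-theoretic points are left to the Appendix.

\section{The problem}\label{s:problem}
Let $\Klm$ be a smooth manifold of dimension $k\ge1$ with a smooth positive measure $\d x$. Unless stated otherwise, charts are chosen so that $\d x$ is the Lebesgue measure. Hilbert spaces are separable. A family of states $\rho_x$ on $\sH$ is called \emph{regular} if near each point it has a purification $\Psi_x\in\sH\otimes\sE$ which is of class $C^m$ in $x$, where
\begin{equation*}
m=\lfloor k/2\rfloor+1 .
\end{equation*}
We often identify $\Psi_x$ with a Hilbert-Schmidt operator $A_x:\sE\to\sH$ such that $\rho_x=A_xA_x^\dag$.

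An estimation with $N$ copies is a positive operator valued measure (POVM) $M$ on $\sH^{\otimes N}$ with outcomes in $\Klm$. Taking a measure $\mu$ with respect to which $M$ is absolutely continuous, we write
\begin{equation*}
\Tr[\rho_s^{\otimes N}M(\d x)]=p(x|s)\,\mu(\d x).
\end{equation*}
For a regular family $p(x|s)$ can be chosen continuous in $s$, and this fixes it outside a null set of $x$ (see the Appendix). The total likelihood of a compact set $K$ is then
\begin{equation*}
\nu_M(K)=\int_Kp(x|x)\,\mu(\d x).
\end{equation*}
We also define
\begin{equation}\label{LambdaN}
\Lambda_N(K)=\inf\{\Tr Y:\ Y\ge\rho_x^{\otimes N}\ \ \forall x\in K\}.
\end{equation}
If $Y$ is feasible, the density of $\Tr[YM(\d x)]$ bounds $p(x|s)$ for almost all $x$ and a countable dense set of $s\in K$, hence for all $s\in K$. Setting $s=x$ gives
\begin{equation}\label{weak}
\nu_M(K)\le\Lambda_N(K).
\end{equation}

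In the \emph{covariant problem}, $\rho_{gx_0}=U_g\rho\,U_g^\dag$, where $U_g$ is a continuous projective unitary representation of a Lie group $\gG$. The stability subgroup $\gG_0$ of $\rho$ is assumed compact, $\Klm=\gG/\gG_0$, and $\d x$ is invariant. The orbit is regular if a purification of $\rho$ is a $C^m$ vector for $U_g\otimes I$. This is a condition on the moments of the generators up to order $2m$, and it always holds in finite dimension.

A POVM is covariant if $M(gB)=U_g^{\otimes N}M(B)U_g^{\dag\otimes N}$. We assume that one exists for some number $N_0$ of copies. This is automatic for compact groups, and it holds for the square-summable representations of Ref.~\cite{CDPS}. For covariant $M$ one can take $\mu(\d x)=\d x$ and $p(gx|gs)=p(x|s)$ (see the Appendix). The likelihood is the number
\begin{equation*}
\Lik[M]=p(x_0|x_0),
\end{equation*}
which equals $\Tr[\Xi\rho^{\otimes N}]$ when $M$ is generated by a bounded kernel $\Xi$. Its supremum over covariant POVMs is denoted by $\Lik_N$.

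The answer will be expressed through Holevo's set of covariance matrices \cite{Holevo}. Fix $x$, and call bounded self-adjoint operators $X_1,\dots,X_k$ \emph{unbiased} if $\Tr[\partial_i\rho_x X_j]=\delta_{ij}$. Let $\cV_x$ be the closure of the set of real symmetric matrices $V$ such that, for some unbiased $X$,
\begin{equation*}
V\ge Z(X),\qquad Z(X)_{ij}=\Tr[\rho_xX_iX_j].
\end{equation*}
We put
\begin{equation}\label{ell}
\ell(x)=(2\pi)^{-k/2}\max_{V\in\cV_x}(\det V)^{-1/2}.
\end{equation}
We show below that there is a unique maximizer $V_*$. If the derivatives $\partial_i\rho_x$ are linearly dependent, $\cV_x$ is empty and we put $\ell(x)=0$. The function $\ell$ is lower semicontinuous, since unbiasedness at nearby points is restored by a matrix close to the identity. The measure $\ell(x)\d x$ does not depend on the chart.

In the covariant problem $\ell$ is a constant. It is positive, because a one-parameter subgroup along which the derivative of $\rho$ vanishes lies in $\gG_0$.

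\section{Dominating operators}\label{s:bounds}
For a family $A=\{A_t\}$ of Hilbert-Schmidt operators, define
\begin{equation*}
\Lambda_C(A)=\inf\{\Tr Y:\ Y\ge A_tA_t^\dag\ \ \forall t\in C\}.
\end{equation*}
Vectors count as operators with one column. This quantity is subadditive in $C$, and it does not increase under partial traces or when $A$ is multiplied on the left by a contraction. Moreover $\Lambda_C^{1/2}$ is a seminorm, as one sees by optimizing over $\epsilon$ in
\begin{equation*}
(A+B)(A+B)^\dag\le(1+\epsilon)AA^\dag+(1+\epsilon^{-1})BB^\dag .
\end{equation*}

For a positive integer $R$ let $C_R=[0,R]^k$. Denote by $\|A\|_R$ the largest Hilbert-Schmidt norm of a derivative of $A_t$ of order at most $m$, for $t\in[-1,R+1]^k$.

\begin{lemma}\label{l:cont}
(i) $\Lambda_{C_R}(A)\le c_kR^k\|A\|_R^2$, where $c_k$ depends only on $k$.

(ii) Let $A^N$ and $A$ be $C^m$ families with the same finite number of columns, with values in possibly different spaces. Suppose that $\sup_N\|A^N\|_R<\infty$, and that $A^{N\dag}_tA^N_s\to A_t^\dag A_s$ for all $t,s\in[-1,R+1]^k$. Then $\Lambda_{C_R}(A^N)\to\Lambda_{C_R}(A)$.
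\end{lemma}
\Proof Multiply $A$ by a smooth cutoff equal to one on $C_R$ and supported in $(-1,R+1)^k$. Expand the product in a Fourier series $\sum_na_ne_n(t)$ on the larger cube, with $|e_n|=1$. Since $m>k/2$, Parseval's identity and the Schwarz inequality give, as in Bernstein's theorem,
\begin{equation}\label{tail}
\sum_{|n|\ge L}\|a_n\|_2\le c_{k,R}(1+L)^{k/2-m}\|A\|_R .
\end{equation}
For any such series $B_t=\sum_na_ne_n(t)$, the Schwarz inequality also gives
\begin{equation*}
B_tB_t^\dag\le\Big(\sum_n\|a_n\|_2\Big)\sum_{a_n\ne0}\frac{a_na_n^\dag}{\|a_n\|_2}\,.
\end{equation*}
Hence $\Lambda^{1/2}(B)\le\sum_n\|a_n\|_2$. This proves (i) for $R=1$, and subadditivity gives the general case.

For (ii), these bounds show that dropping the terms with $|n|\ge L$ changes $\Lambda^{1/2}$ by an amount that tends to zero as $L\to\infty$, uniformly in $N$. The truncated family has the form $T_Ne(t)$. Here $T_N$ collects the finitely many columns of the retained coefficients, and $e(t)$ is a fixed bounded matrix function. By polar decomposition we may replace $T_N$ with the matrix $|T_N|=(T_N^\dag T_N)^{1/2}$. Dominated convergence gives $|T_N|\to|T|$, where $T$ is built from $A$. Finally,
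\begin{equation*}
\Lambda_{C_R}\big((|T_N|-|T|)e\big)\le\sup_t\|e(t)\|^2\,\big\||T_N|-|T|\big\|_2^2\to0,
\end{equation*}
and the triangle inequality completes the proof.\qed

We apply this to tensor powers. Fix a point $x$ and a purification, and write $\Psi=\Psi_x$. Let $u_j$ be the component of $\partial_j\Psi_x$ orthogonal to $\Psi$. We regard $u=(u_1,\dots,u_k)$ as an operator on $\Cmplx^k$, with Gram matrix $Q=u^\dag u$. Choose the phases so that $\<\Psi|\Psi_{x+y}\>>0$ for small $y$, and put
\begin{equation*}
\psi^N_t=\Psi_{x+t/\sqrt N}^{\otimes N}\,.
\end{equation*}
For any $Q\ge0$, let $\phi^Q_t$ be the $k$-mode coherent state of amplitude $Q^{1/2}t$, with $t\in\Reals^k$. The overlaps $\<\phi^Q_t|\phi^Q_s\>$ are
\begin{equation*}
\kappa_Q(t,s)=\exp\big(t^TQs-\tfrac12t^TQt-\tfrac12s^TQs\big).
\end{equation*}

\begin{lemma}\label{l:powers}
Uniformly on bounded sets, $\<\psi^N_t|\psi^N_s\>\to\kappa_Q(t,s)$. The derivatives of $\psi^N_t$ up to order $m$ are bounded on bounded sets, uniformly for large $N$ and locally uniformly in $x$.
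\end{lemma}
\Proof Write $\Psi_{x+y}=(1-\|v_y\|^2)^{1/2}\Psi+v_y$ with $v_y\perp\Psi$. The functions $w_t=\sqrt N\,v_{t/\sqrt N}$ converge to $ut$ and are bounded in $C^m$, on bounded sets. We have $\<\psi^N_t|\psi^N_s\>=\gamma(t,s)^N$, with
\begin{equation*}
\gamma=\sqrt{1-\frac{\|w_t\|^2}N}\sqrt{1-\frac{\|w_s\|^2}N}+\frac{\<w_t|w_s\>}N\,.
\end{equation*}
This gives the limit. Furthermore $|\gamma|\le1$, and each derivative of $\gamma$ of positive order, and of order at most $m$ in each of $t,s$, is $O(1/N)$. Now $\|\partial^\alpha\psi_t^N\|^2$ equals $\partial_t^\alpha\partial_s^\alpha\gamma^N$ at $s=t$. In each term of this derivative, a coefficient at most $N^j$ multiplies a power of $\gamma$ and $j$ derivatives of $\gamma$. Every term is therefore bounded.\qed

\section{The optimal purification}\label{s:purif}
Giving the purifying system to the observer can only raise the likelihood. We shall find purifications for which the gain disappears in the limit of many copies.

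Consider $\sH\otimes\sE$ as a real Hilbert space with product $\Re\<\cdot|\cdot\>$. Let $\sS$ be the closure of the set of vectors $(X\otimes I)\Psi$, and $\sT$ the closure of the set of vectors $i(I\otimes\Theta)\Psi$, with $X$ and $\Theta$ bounded and self-adjoint. In operator notation, let $\sN=\{z:A^\dag z=0,\ zA^\dag=0\}$, where $A=A_x$. This is a complex subspace.

The three spaces are mutually orthogonal, and
\begin{equation}\label{split}
\sH\otimes\sE=\sS\oplus\sT\oplus\sN .
\end{equation}
Indeed, if $z$ is orthogonal to $\sS$ and $\sT$, then $zA^\dag=-Az^\dag$ and $A^\dag z=z^\dag A$. It follows that $AA^\dag z+zA^\dag A=0$. The product of this identity with $z$ gives $\|A^\dag z\|_2^2+\|zA^\dag\|_2^2=0$.

We call $x$ \emph{ordinary} if all the $u_j$ are orthogonal to $\sN$. In the Appendix we show that almost every point is ordinary, even if the rank of $\rho_x$ varies.

Since $\Tr[\partial_i\rho_xX]=2\Re\<u_i|(X\otimes I)\Psi\>$, the set $\cV_x$ consists of the real symmetric $V$ for which there is $\xi\in\sS^k$ with
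\begin{equation}\label{feasible}
2\Re\,u^\dag\xi=I,\qquad\xi^\dag\xi\le V .
\end{equation}
One inclusion follows by weak compactness. For the other, approximate $\xi$ by vectors $(X_j\otimes I)\Psi$, and restore unbiasedness by a matrix tending to $I$.

The constraints (\ref{feasible}) are convex, and they imply $V\ge I/(4\|u\|^2)$. Hence $\ell$ is locally bounded, and the maximum in Eq.~(\ref{ell}) is attained when $\cV_x$ is nonempty. In the variables $F=V^{-1}$ and $\eta=\xi F$, the constraints read $2\Re\,u^\dag\eta=F$ and $\eta^\dag\eta\le F$, and are again convex. As $\log\det F$ is strictly concave, $V_*$ is unique. From now on $F=V_*^{-1}$.

\begin{lemma}\label{l:purif}
Let $x$ be ordinary. There are purifications of the family near $x$ whose Gram matrices converge to a matrix $Q_*$ with the following property. If $\ell(x)>0$, then
\begin{equation}\label{Qstar}
Q_*=\tfrac14PV_*P
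\end{equation}
for some $P\ge0$ with $\Re P=F$. If $\ell(x)=0$, then $Q_*e=0$ for some real unit vector $e$.
\end{lemma}
\Proof Replacing $\Psi_{x+y}$ with $(I\otimes e^{i\sum_jy_j\Theta_j})\Psi_{x+y}$ adds $i(I\otimes\Theta_j)\Psi$ to the $j$th derivative. So if the vectors $u'_j$ satisfy $\<\Psi|u'_j\>=0$ and $u'_j-u_j\in\sT$, their Gram matrix is a limit of Gram matrices of purifications.

If $\ell(x)=0$, some real unit vector $e$ has $ue\perp\sS$. Then $ue\in\sT$ by Eq.~(\ref{split}), and we take $u'=u(I-ee^T)$.

Let $\ell(x)>0$, and let $(\xi,V_*)$ satisfy Eq.~(\ref{feasible}). We may assume $\<\Psi|\xi_j\>=0$, because removing the component along $\Psi$ preserves the constraints. Since $V_*$ minimizes $\log\det V$ on a convex set, it also minimizes there the linear function $\Tr[FV]$.

The matrix inequality in Eq.~(\ref{feasible}) can be satisfied strictly. Hence there is a Lagrange multiplier $P\ge0$, with $\xi^\dag\xi P=V_*P$, such that $(\xi,V_*)$ minimizes
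\begin{equation*}
\Tr[FV]+\Tr[P(\xi^\dag\xi-V)]
\end{equation*}
over real symmetric $V$ and over $\xi\in\sS^k$ with $2\Re\,u^\dag\xi=I$. Variation of $V$ gives $\Re P=F$. Variation of $\xi$ shows that the columns of $\xi P-uL$ are orthogonal to $\sS$, for some real matrix $L$. Multiplying by $\xi^\dag$ and taking real parts, we get $L/2=\Re(V_*P)=I$.

Put $u'=\xi P/2$. The columns of $u'-u$ are orthogonal to $\sS$. They are also orthogonal to $\sN$, because $\sN$ is a complex subspace orthogonal to the $\xi_j$ and $u_j$. So they lie in $\sT$, and $u'^\dag u'=PV_*P/4$.\qed

The form (\ref{Qstar}) is useful because the kernel $\kappa_{Q_*}$ then has an explicit positive square root. Writing $\ell=\ell(x)$, we claim that
\begin{equation}\label{root}
\ell\int_{\Reals^k}\d y\,\kappa_{P/2}(t,y)\kappa_{P/2}(y,s)=\kappa_{Q_*}(t,s).
\end{equation}
The exponent of the integrand is
\begin{equation*}
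-\tfrac12y^TFy+b^Ty-\tfrac14t^TFt-\tfrac14s^TFs,
\end{equation*}
with $b=(P^Tt+Ps)/2$. Integration with the factor $\ell$ replaces the first two terms by $b^TV_*b/2$. Since $P^T=2F-P$, we have $PV_*P^T=P^TV_*P=2P-PV_*P$, and Eq.~(\ref{root}) follows. We note also that
\begin{equation}\label{modulus}
|\kappa_{P/2}(t,s)|=e^{-(t-s)^TF(t-s)/4}.
\end{equation}

We can now bound the local quantity
\begin{equation*}
\lambda_{N,R}(x)=\Lambda_N\big(x+C_R/\sqrt N\big).
\end{equation*}
Part (ii) below is a stronger bound, which will determine the errors of the optimal measurements.

\begin{lemma}\label{l:local}
Let $x$ be ordinary.

(i) $\limsup_{R\to\infty}\limsup_{N\to\infty}R^{-k}\lambda_{N,R}(x)\le\ell(x)$.

(ii) Let $\ell(x)>0$, $h\in\Reals^k$ and $\epsilon>0$. Let $\tau_N(t)\to t-h$ in $C^m$ on bounded sets. For each sufficiently large $R$ there is a purification for which the two-column family
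\begin{equation}\label{twocol}
A^N_t=\big(\psi^N_t,\ \psi^N_{\tau_N(t)}-\kappa_{P/2}(t,t-h)\,\psi^N_t\big)
\end{equation}
satisfies $\limsup_N\Lambda_{C_R}(A^N)\le(\ell(x)+\epsilon)R^k$.
\end{lemma}
\Proof We start with (ii). For $Q\ge0$ put
\begin{equation*}
B^Q_t=\big(\phi^Q_t,\ \phi^Q_{t-h}-\kappa_{P/2}(t,t-h)\,\phi^Q_t\big).
\end{equation*}
By Lemmas \ref{l:cont} and \ref{l:powers}, $\Lambda_{C_R}(A^N)\to\Lambda_{C_R}(B^Q)$ for a purification with Gram matrix $Q$. By Lemma \ref{l:cont} this limit is continuous in $Q$. In view of Lemma \ref{l:purif}, it suffices to prove
\begin{equation}\label{gaussbound}
\limsup_{R\to\infty}R^{-k}\Lambda_{C_R}(B^{Q_*})\le\ell .
\end{equation}

By Eq.~(\ref{root}), we may represent the vectors $\phi^{Q_*}_t$ isometrically by the functions $y\mapsto\sqrt\ell\,\kappa_{P/2}(y,t)$ in $L^2(\Reals^k)$. Let $\Omega=[-\sqrt R,R+\sqrt R]^k$, with indicator $1_\Omega$. Define an operator $W$ from the $k$-mode Fock space to $L^2(\Reals^k)$ by
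\begin{equation*}
(Wf)(y)=\sqrt\ell\,1_\Omega(y)\<\phi^{P/2}_y|f\> .
\end{equation*}
Then $\Tr[WW^\dag]=\ell|\Omega|$ and $1_\Omega B_t^{Q_*}=WB_t^{P/2}$. The two columns of $B_t^{P/2}$ are orthogonal and have norm at most one, so $B_t^{P/2}(B_t^{P/2})^\dag\le I$. Therefore $WW^\dag$ dominates the whole family $1_\Omega B^{Q_*}$, and
\begin{equation*}
\Lambda_{C_R}(1_\Omega B^{Q_*})\le\ell\,(R+2\sqrt R)^k .
\end{equation*}
By Eq.~(\ref{modulus}), $\|(1-1_\Omega)B^{Q_*}\|_R$ is at most a polynomial in $R$ times $e^{-cR}$, with $c>0$. Lemma \ref{l:cont}(i) and the triangle inequality now give Eq.~(\ref{gaussbound}).

If $\ell(x)>0$, part (i) follows from (ii) with $h=0$ and $\tau_N(t)=t$, by tracing out the purifying systems. If $\ell(x)=0$, the same limits give $\limsup_N\lambda_{N,R}(x)\le\Lambda_{C_R}(\phi^{Q_*})$. Now $\phi_t^{Q_*}$ is constant along $e$, so all its values on $C_R$ are taken on the boundary of $C_R$. The boundary is covered by $2kR^{k-1}$ unit cubes. They all have the same $\Lambda$, since translations of $t$ are implemented by displacement operators, up to phases. Hence $\Lambda_{C_R}(\phi^{Q_*})=O(R^{k-1})$.\qed

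\section{Measurements with maximum likelihood}\label{s:maxlik}
Our first result concerns an arbitrary regular family.

\begin{theorem}\label{t:general}
Let $K\subset\Klm$ be compact, and let $x\mapsto\rho_x$ be regular, and injective on $K$ after removal of a null set. Then
\begin{equation*}
\lim_{N\to\infty}\frac{\sup_M\nu_M(K)}{N^{k/2}}=\lim_{N\to\infty}\frac{\Lambda_N(K)}{N^{k/2}}=\int_K\ell(x)\d x .
\end{equation*}
\end{theorem}

The second gives the solution of the covariant problem. We use a chart in which $x_0=0$.

\begin{theorem}\label{t:cov}
In the covariant problem with a regular orbit, $N^{-k/2}\Lik_N\to\ell$, which is Eq.~(\ref{main}). If covariant POVMs $M_N$ satisfy $N^{-k/2}\Lik[M_N]\to\ell$, then their densities obey
\begin{equation}\label{llt}
N^{-k/2}p_N\big(h/\sqrt N\,\big|\,0\big)\longrightarrow\frac{e^{-h^TV_*^{-1}h/2}}{\sqrt{(2\pi)^k\det V_*}}\,,
\end{equation}
uniformly for bounded $h$. In particular, the rescaled error converges in total variation to the centered normal law with covariance $V_*$.
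\end{theorem}

The order of smoothness $m$ cannot be lowered by one. Let the $k$-torus act on $\ell^2(\mathbb Z^k)$ by phase shifts, and take the pure state with amplitudes proportional to $(2+|n|)^{-k}/\log(2+|n|)$. Its orbit is of class $C^{m-1}$. Its amplitudes are not summable, so the formula of Ref.~\cite{CDPS} gives an infinite likelihood already for one copy.

\subsection{The upper bound}
Cut $K$ into finitely many compact pieces which overlap in null sets. In this way we may suppose that $K$ lies in one chart carrying a $C^m$ purification. By Lemma \ref{l:cont}(i) the function $\lambda_{N,R}$ is continuous. By Lemma \ref{l:powers} for unit cubes and by subadditivity, $\lambda_{N,R}\le cR^k$ near $K$ for large $N$, with $c$ independent of $R$.

Cover $K$ by a grid of cubes of side $R/\sqrt N$, and average over the translations of the grid. This gives
\begin{equation*}
N^{-k/2}\Lambda_N(K)\le R^{-k}\int_{K_N}\lambda_{N,R}(x)\d x ,
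\end{equation*}
where $K_N$ is the set of points within distance $R\sqrt{k/N}$ of $K$. Apply Fatou's lemma for bounded functions, first as $N\to\infty$ and then as $R\to\infty$. Since almost every point is ordinary, Lemma \ref{l:local}(i) yields
\begin{equation}\label{upper}
\limsup_NN^{-k/2}\Lambda_N(K)\le\int_K\ell(x)\d x .
\end{equation}
With Eq.~(\ref{weak}) this proves the upper bounds in Theorem \ref{t:general}. For covariant $M$ we have $\nu_M(K)=\Lik[M]\int_K\d x$, so also $\limsup_NN^{-k/2}\Lik_N\le\ell$.

\subsection{Measurements attaining the bound}
\begin{lemma}\label{l:attain}
Let $K$ be compact. Suppose that $x\mapsto\rho_x$ is injective on $K$, and that the restriction of $\ell$ to $K$ is continuous and positive. For every $\epsilon>0$ there are POVMs on $N$ copies, each with a bounded operator density with respect to $\d x$, such that for all $x\in K$
\begin{equation}\label{lower}
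\liminf_NN^{-k/2}p_N(x|x)\ge(1-\epsilon)\ell(x).
\end{equation}
\end{lemma}
\Proof Fix $x_1\in K$. Choose $X$ unbiased at $x_1$, and a real $V\ge Z(X)$ close to $V_*$. Subtracting the means lowers $Z(X)$, so we may assume that they vanish at $x_1$.

Attach to each copy an ancilla $\Cmplx^{k+1}$ in the state $|0\>$. Choose vectors $|b_j\>\perp|0\>$ with Gram matrix $V-Z(X)$, and put
\begin{equation*}
X'_j=X_j\otimes I+I\otimes\big(|b_j\>\<0|+|0\>\<b_j|\big).
\end{equation*}
Let $\zeta_j(x)$ be the mean of $X'_j$, and let $\Sigma_{ij}(x)=\<X'_iX'_j\>-\zeta_i\zeta_j$. Then $\Sigma(x_1)=V$ is real, and $\zeta$ is a $C^1$ diffeomorphism near $x_1$, with Jacobian matrix $I$ at $x_1$.

Let $\bar X_j$ be the average of $X'_j$ over the $N$ copies, and let $\varphi^2$ be the centered normal density of variance $\sigma^2$, with $\varphi>0$. Measure $\bar X_1,\dots,\bar X_k$ in succession, with the Kraus operators
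\begin{equation*}
E_z=N^{k/4}\varphi\big(\sqrt N(\bar X_k-z_k)\big)\cdots\varphi\big(\sqrt N(\bar X_1-z_1)\big).
\end{equation*}
They satisfy $\int\d z\,E_z^\dag E_z=I$. Declare the estimate $\zeta^{-1}(z)$ if $z$ lies in the image of a small neighborhood of $x_1$. Otherwise draw the estimate from a fixed bounded density. For $x$ in this neighborhood,
\begin{equation*}
p_N(x|x)\ge|\det\partial\zeta(x)|\,\<E_{\zeta(x)}^\dag E_{\zeta(x)}\> .
\end{equation*}

Write $\varphi(y)=\int\d\omega\,\hat\varphi(\omega)e^{i\omega y}$ in each of the $2k$ factors of $E^\dag E$. Put $(j_1,\dots,j_{2k})=(1,\dots,k,k,\dots,1)$. The expectation of $\prod_le^{i\omega_l\sqrt N(\bar X_{j_l}-\zeta_{j_l})}$ is the $N$th power of an expectation on one copy. Expanding the latter to second order, we obtain the limit
\begin{equation*}
\exp\Big(-\frac12\sum_l\omega_l^2\Sigma_{j_lj_l}-\sum_{l<l'}\omega_l\omega_{l'}\Sigma_{j_lj_{l'}}\Big).
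\end{equation*}
All these quantities have modulus at most one, and $\hat\varphi$ is integrable. Hence $N^{-k/2}\<E_{\zeta(x)}^\dag E_{\zeta(x)}\>$ converges to a continuous function of $x$.

At $x_1$ the exponential is the characteristic function of a classical normal vector $y$ with covariance $V$. The limit there is the mean of $\prod_j\varphi^2(y_j)$, which equals
\begin{equation*}
(2\pi)^{-k/2}\det(V+\sigma^2I)^{-1/2}.
\end{equation*}
For small $\sigma$ and $V$ close to $V_*$, Eq.~(\ref{lower}) therefore holds on a neighborhood of $x_1$ in $K$.

Cover $K$ by finitely many such neighborhoods, and let $\delta$ be a Lebesgue number of the cover for some metric. By compactness and injectivity, the means of finitely many bounded observables separate, with a uniform gap, all pairs of points of $K$ at distance at least $\delta$. Estimate these means on the first $\lceil\sqrt N\rceil$ copies. With probability tending to one, this selects a neighborhood containing the true point. Applying the corresponding measurement to the remaining copies gives Eq.~(\ref{lower}) on all of $K$.\qed

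By Lusin's theorem, the set $K$ of Theorem \ref{t:general} has compact subsets which satisfy the hypotheses of the lemma and carry almost all of $\int_K\ell$. Fatou's lemma then completes the proof of Theorem \ref{t:general}.

To make the measurement covariant, perform a fixed covariant POVM on $N_0$ copies, and draw $g$ uniformly from the resulting coset. Call $q_s$ the law of $g$ for the true value $s$. Apply $U_g^\dag$ to each remaining copy, perform the measurement of Lemma \ref{l:attain}, and multiply its outcome by $g$. This defines a covariant POVM with density
\begin{equation*}
p(x|s)=\int q_s(\d g)\,p_{N-N_0}(g^{-1}x|g^{-1}s),
\end{equation*}
which is invariant and continuous in $s$. By Fatou's lemma,
\begin{equation*}
\liminf_NN^{-k/2}\Lik_N\ge(1-\epsilon)\,\ell\ q_{x_0}\{g:g^{-1}x_0\in K\}.
\end{equation*}
Letting $K$ increase to $\Klm$ and $\epsilon\to0$ proves Eq.~(\ref{main}).

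\subsection{Errors of the optimal measurements}
We now prove Eq.~(\ref{llt}). We may suppose that $x_0=0$ is ordinary, since a purification can be transported from an ordinary point by some $U_g$. Let $g(y)$ be a smooth local section, with $g(y)x_0=y$ and $g(0)$ the identity. Given $h_N\to h$, define in the chart
\begin{equation*}
\tau_N(t)=\sqrt N\,\big[g(t/\sqrt N)\,g(h_N/\sqrt N)^{-1}x_0\big].
\end{equation*}
Then $\tau_N(t)\to t-h$ with all derivatives, on bounded sets. Put $f_N(h)=N^{-k/2}p_N(h/\sqrt N|0)$. Invariance gives, for every $t$,
\begin{equation}\label{inv}
\begin{split}
p_N\big(t/\sqrt N\,\big|\,t/\sqrt N\big)&=N^{k/2}f_N(0),\\
p_N\big(t/\sqrt N\,\big|\,\tau_N(t)/\sqrt N\big)&=N^{k/2}f_N(h_N).
\end{split}
\end{equation}

Take $R$ and a purification as in Lemma \ref{l:local}(ii), and let $Y$ dominate the family (\ref{twocol}) on $C_R$. Extend $M_N$ by the identity on the purifying systems, and write $\Tr[YM_N(\d x)]=\upsilon(x)\d x$. Apply $M_N$ to the inequality $A_t^NA_t^{N\dag}\le Y$, and use the Schwarz inequality for the cross term of the second column. For almost all $x$ we get
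\begin{equation*}
\begin{split}
\upsilon(x)\ge{}&p_N(x|t/\sqrt N)+\Big(p_N\big(x|\tau_N(t)/\sqrt N\big)^{1/2}\\
&-e^{-h^TFh/4}\,p_N(x|t/\sqrt N)^{1/2}\Big)^2 .
\end{split}
\end{equation*}
By continuity in $t$, the null set can be chosen independent of $t\in C_R$. Set $t=\sqrt Nx$, use Eq.~(\ref{inv}), and integrate over $x\in C_R/\sqrt N$. Since $\int\upsilon\le\Tr Y$ and $\epsilon$ is arbitrary, we obtain
\begin{equation*}
\limsup_N\Big[f_N(0)+\Big(\sqrt{f_N(h_N)}-e^{-h^TFh/4}\sqrt{f_N(0)}\Big)^2\Big]\le\ell .
\end{equation*}
This holds for every sequence of covariant POVMs. If $f_N(0)\to\ell$, it forces $f_N(h_N)\to\ell\,e^{-h^TFh/2}$. As the sequence $h_N\to h$ was arbitrary, this is Eq.~(\ref{llt}). The limit has integral one, so Scheff\'e's lemma gives convergence in total variation. Theorem \ref{t:cov} is proved.

\subsection{Exact solution for Gaussian states}
Let $\rho$ be a centered Gaussian state of $n$ modes, pure or mixed. Denote its quadratures by $\hat r_1,\dots,\hat r_{2n}$, and put $\Gamma_{ab}=\Tr[\rho\,\hat r_a\hat r_b]$. Let $x\in\Reals^k$ displace the mean by $\Delta x$, where $\Delta$ is any real $2n\times k$ matrix of rank $k$. Let $\cW$ be the set of real symmetric $V$ such that
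\begin{equation}\label{linear}
V\ge C^T\Gamma C,\qquad\Delta^TC=I,
\end{equation}
for some real matrix $C$.

\begin{theorem}\label{t:gauss}
The matrix $V_*$ minimizes the determinant on $\cW$, and for every $N\ge1$
\begin{equation*}
\Lik_N=(N/2\pi)^{k/2}(\det V_*)^{-1/2}.
\end{equation*}
A Gaussian measurement is optimal. Every optimal covariant measurement on one copy has normal errors with covariance $V_*$.
\end{theorem}
\Proof Let $V\in\cW$. The positive matrix $V-C^T\Gamma C$ is the matrix of second moments of $k$ linear quadratures $\hat r'_j$ of auxiliary modes in the vacuum. The operators $(C^T\hat r)_j+\hat r_j'$ have the real matrix of second moments $V$, so they commute. Their joint measurement is covariant and has normal errors with covariance $V$ (this construction is Holevo's \cite{Holevo}). Hence
\begin{equation}\label{gl}
\Lik_1\ge(2\pi)^{-k/2}(\det V)^{-1/2},\qquad V\in\cW .
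\end{equation}

Next we show that $\cV_0\subset\cW$. Let $\partial_b\rho$ be the derivative of $\rho$ with respect to the mean of $\hat r_b$. Then $\rho\,\hat r_a=\sum_b\Gamma_{ab}\partial_b\rho$. Indeed, by Wick's theorem both sides have the same trace against every Weyl operator. For unbiased $X$, put $C_{bj}=\Tr[\partial_b\rho X_j]$. Then $\Delta^TC=I$, and $X_j-(C^T\hat r)_j$ is uncorrelated with every $\hat r_a$. Thus $Z(X)\ge C^T\Gamma C$. The set $\cW$ is closed because $\Re\Gamma>0$, and the inclusion follows. In particular $\Lik_1\ge\ell$.

A real orthogonal mixing of $N'$ blocks of $N$ copies leaves $\rho^{\otimes NN'}$ unchanged. It can be chosen to turn the displacement $x$ of all blocks into the displacement $\sqrt{N'}x$ of the first block. Therefore $\Lik_{NN'}\ge N'^{k/2}\Lik_N$. Letting $N'\to\infty$ and using Theorem \ref{t:cov}, we get $\Lik_N\le N^{k/2}\ell$. On the other hand $\Lik_N\ge N^{k/2}\Lik_1\ge N^{k/2}\ell$. So equality holds, and Eq.~(\ref{gl}) shows that $V_*$ is the minimizer on $\cW$.

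Finally, the same mixing turns an optimal measurement on one copy into an optimal sequence whose rescaled error density does not depend on $N$. By Eq.~(\ref{llt}) this density is normal.\qed

\section{Examples}\label{s:examples}
We now use whichever coordinates are convenient, and divide $\ell$ by the density of the invariant measure. Since $V_*$ is unique, it inherits every symmetry of the problem. We write $a_N\sim b_N$ if $a_N/b_N\to1$, and $H$ for the symmetric logarithmic derivative Fisher matrix of one copy.

\subsection{General states}
\subsubsection{Phase estimation}
For $k=1$ one has $V_*=1/H$ \cite{Helstrom}. Consider phase shifts $e^{i\phi\hat n}$ of any state with $\<\hat n^2\><\infty$ and trivial stability subgroup. With respect to $\d\phi/2\pi$,
\begin{equation*}
\Lik_N\sim\sqrt{2\pi NH}\,.
\end{equation*}
No condition on the phases of the matrix elements of $\rho$ is needed.

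\subsubsection{Pure states}
For a pure family with trivial $\sE$ we have $\sT=i\Reals\Psi$, so Lemma \ref{l:purif} gives $Q=Q_*$. In coordinates where $V_*=I$, write $P=I+iB$. The real antisymmetric matrix $B$ has nonzero eigenvalues $\pm ib_a$, with $b_a\le1$. Then $H=4\Re Q=I-B^2$, and $(\Re Q)^{-1}\Im Q$ has nonzero eigenvalues $\pm i\beta_a$, with $\beta_a=2b_a/(1+b_a^2)$. Solving for $b_a$, we find in any coordinates
\begin{equation*}
\ell=\frac{\sqrt{\det H}}{(2\pi)^{k/2}}\prod_a\frac{1+\sqrt{1-\beta_a^2}}2\,.
\end{equation*}
This evaluates the pure-state optimum of Ref.~\cite{CDPS} for large $N$ without decomposing $U_g^{\otimes N}$. The same factors appear in Matsumoto's bound on the mean square error \cite{Matsumoto}.

\subsubsection{Directions and displacements}
Let $\rho=\sum_np_n|n\>\<n|$ and $U_z=e^{zE_+-\bar zE_+^\dag}$, with $E_+|n\>=c_n|n+1\>$. We take the invariant measure equal to $\d{}^2z/\pi$ at the origin. There are two cases of interest.

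The first is the direction of a spin $j$. Here $c_n^2=j(j+1)-n(n+1)$, the measure is normalized on the sphere, and we assume $p_n\ne p_{-n}$ for some $n$. The second is the displacement of an oscillator. Here $c_n^2=n+1$, and we assume $\sum_nn^2p_n<\infty$.

In both cases $V_*=vI$ by rotational symmetry. Put $X=X_1+iX_2$ and $\xi_n=\<n|X|n+1\>$. Unbiasedness requires $\sum_nc_n(p_n-p_{n+1})\xi_n=1$. Testing $vI\ge Z$ on the vectors $(1,\pm i)$ gives
\begin{equation*}
2v\ge\sum_np_n|\xi_n|^2,\qquad2v\ge\sum_np_{n+1}|\xi_n|^2 .
\end{equation*}
These conditions are also sufficient for $X=\sum_n\xi_n|n\>\<n+1|$. The minimax theorem and the Schwarz inequality determine the least $v$, and we obtain
\begin{equation}\label{ladder}
\Lik_N\sim\frac N{2v}=N\min_{0\le w\le1}\sum_n\frac{c_n^2(p_n-p_{n+1})^2}{wp_n+(1-w)p_{n+1}}\,.
\end{equation}
Terms with zero numerator are omitted. A thermal state with mean number $\bar n$ gives $N/(1+\bar n)$. The number state $|n\>$, treated for two copies in Ref.~\cite{CDPS}, gives $N(\sqrt n+\sqrt{n+1})^2$.

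\subsubsection{Eigenbasis of a mixed state}
Let $SU(d)$ act on a state with eigenvalues $p_1,\dots,p_d$. Each pair with $p_a>p_b$ contributes one complex coordinate $z_{ab}$, with generator $z_{ab}|b\>\<a|-\bar z_{ab}|a\>\<b|$. Symmetry under the diagonal torus makes $V_*$ a direct sum of blocks $v_{ab}I$.

Unbiasedness fixes the matrix elements of the $X_j$ between different eigenspaces, and the other elements only increase $Z$. Each block is then the two-level case of Eq.~(\ref{ladder}). With respect to the invariant measure equal to $\prod\d{}^2z_{ab}/\pi$ at the origin,
\begin{equation*}
\Lik_N\sim\prod_{p_a>p_b}\frac{N(p_a-p_b)^2}{p_a}\,.
\end{equation*}
This example is also accessible through Schur-Weyl duality and Keyl's measurement \cite{Keyl}.

\subsubsection{Separable measurements}
For the direction of a qubit with Bloch vector of length $0<r<1$, Eq.~(\ref{ladder}) gives $\Lik_N\sim2Nr^2/(1+r)$. In angular coordinates $V_*=(1+r)r^{-2}I$ and $H=r^2I$. Covariant measurements with a separable kernel do not reach this likelihood.

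In fact, Gill and Massar \cite{GM} proved that the Fisher matrix $I_N$ of a separable measurement on $N$ qubits obeys $\Tr[H^{-1}I_N]\le N$. For a covariant one this gives $I_N\le(Nr^2/2)I$. For two directions at an angle $\gamma/\sqrt N$, the outcome densities therefore satisfy
\begin{equation*}
\int\big(\sqrt p-\sqrt{p'}\big)^2\le r^2\gamma^2/8 .
\end{equation*}
If the measurements were asymptotically optimal along a subsequence, Theorem \ref{t:cov} would make the left side converge to $2-2e^{-r^2\gamma^2/[8(1+r)]}$. For small $\gamma$ this exceeds the right side, since $r<1$. Separable measurements thus lose a nonvanishing fraction of the likelihood.

\subsection{Gaussian states}
The following values are exact, by Theorem \ref{t:gauss}. The vacuum variance is $1/2$, and the measure is $\d{}^2z/\pi$, so that covariance $vI$ for the two quadratures means likelihood $1/v$.

\subsubsection{Equal and conjugate displacements}
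Take two thermal modes with mean number $\bar n$ each. For $D(z)\otimes D(z)$, Eq.~(\ref{ladder}) and Theorem \ref{t:gauss} give $2/(1+\bar n)$. For $D(z)\otimes D(\bar z)$, Eq.~(\ref{linear}) implies $V\ge(2\bar n+1)I/4$. The commuting quadratures $(q_1+q_2)/2$ and $(p_1-p_2)/2$ attain this bound, so the likelihood is $4/(1+2\bar n)$. The advantage of conjugate displacements, a factor of two in Ref.~\cite{CDPS}, becomes $(2+2\bar n)/(1+2\bar n)$.

\subsubsection{Noisy twin beam}
Let the first of two modes be displaced. Suppose that $\<q_i^2\>=\<p_i^2\>=\sigma_i$ and $\<q_1q_2\>=-\<p_1p_2\>=c\ge0$, and that the other symmetrized second moments vanish. Symmetry under opposite phase shifts gives $V_*=vI$.

The unbiased linear choices are $X_1+iX_2=\sqrt2(a_1-ga_2^\dag+g'a_2)$. The last term is uncorrelated with the others and can only increase $v$. With $g'=0$ it suffices to take $g$ real, and
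\begin{equation*}
v=\min_g\big[\sigma_1-2cg+\sigma_2g^2+\tfrac12|1-g^2|\big].
\end{equation*}
The function in brackets is convex, and minimization gives
\begin{equation*}
\frac1{\Lik_1}=\begin{cases}
\sigma_1+\frac12-\dfrac{c^2}{\sigma_2-1/2},&c<\sigma_2-\frac12,\\[2mm]
\sigma_1+\sigma_2-2c,&|c-\sigma_2|\le\frac12,\\[1mm]
\sigma_1-\frac12-\dfrac{c^2}{\sigma_2+1/2},&c>\sigma_2+\frac12.
\end{cases}
\end{equation*}
The two-mode heterodyne measurement, which is optimal for the pure twin beam \cite{CDPS}, has $g=1$. It remains optimal precisely in the middle regime. Related regimes occur for the mean square error \cite{Bradshaw}.

\section{Conclusions}
For many copies of a mixed state, the maximum likelihood is governed by one matrix, the element $V_*$ of least determinant in Holevo's set. It fixes both the leading term of the likelihood and the limiting error law of every asymptotically optimal covariant measurement. For Gaussian states under displacements it solves the problem of Ref.~\cite{CDPS} exactly.

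Theorem \ref{t:general} has two further readings. For the orbit of a compact group, the operator in Eq.~(\ref{LambdaN}) can be averaged over the group, so that $\Lambda_N(\Klm)-1$ is the robustness of asymmetry \cite{Piani} of $\rho^{\otimes N}$. Its leading term is now known for every state with a regular orbit. For a general family, $\Lambda_N(K)$ is the best constant in a domination of all the $\rho_x^{\otimes N}$ by a multiple of one state, and $\ell(x)\d x$ replaces the Jeffreys measure in Rissanen's formula.

For non-Gaussian mixed states our solution is asymptotic. We have not obtained a rate of convergence, nor a closed form at fixed $N$. It would also be interesting to optimize the input state when the transformation is followed by noise.

\section{Appendix}
\subsection{Continuous versions of the density}
By Eq.~(\ref{tail}), we can write locally $A_s^{\otimes N}=\sum_na_ne_n(s)$ with $\sum_n\|a_n\|_2<\infty$. The complex measure $\Tr[a_l^\dag M(\d x)a_n]$ has total variation at most $\|a_l\|_2\|a_n\|_2$. Its densities $f_{nl}$ therefore satisfy $\sum_{n,l}|f_{nl}(x)|<\infty$ for $\mu$-almost all $x$. Hence
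\begin{equation*}
p(x|s)=\sum_{n,l}e_n(s)\overline{e_l(s)}f_{nl}(x)
\end{equation*}
is a version continuous in $s$. Outside a null set of $x$, two such versions agree on a countable dense set of $s$, and so for all $s$. The local versions can thus be joined, and $\nu_M$ is independent of all choices.

Let now $M$ be covariant, and let $B\subset\Klm$ have measure zero. For each $y$, the set of $g$ with $gy\in B$ is Haar null. By Fubini's theorem, for any state $\varrho$ we have $\Tr[\varrho M(g^{-1}B)]=0$ for almost all $g$. By covariance this function of $g$ is continuous, so $M(B)=0$. We may therefore take $\mu(\d x)=\d x$.

By uniqueness of the continuous version, for each $s$ the function $g\mapsto p(gx_0|gs)$ is invariant almost everywhere under every left translation. It is then almost everywhere constant. Using a countable dense set of $s$, we find a continuous function $f$ such that, for almost all $g$, $p(gx_0|gs)=f(s)$ for all $s$. Replacing $g$ by $gg_0$ with $g_0\in\gG_0$ shows that $f$ is $\gG_0$-invariant. Thus $p(gx_0|s)=f(g^{-1}s)$ defines a continuous and invariant version.

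\subsection{Almost every point is ordinary}
Let $\Pi_x$ and $\Pi'_x$ be the projectors on the kernels of $A_x^\dag$ and $A_x$. The projection on $\sN$ is $z\mapsto\Pi_xz\Pi_x'$, so we must show that $\Pi_x\,\partial_jA_x\,\Pi'_x=0$ almost everywhere.

The function $\Pi_x$ is measurable, being the strong limit of $(I-\rho_x)^n$. Almost every $x$ is a Lebesgue point of $x\mapsto\Pi_xf$ for all $f$ in a countable dense set, and then for all $f\in\sH$. Fix such a point and a vector $f'\in\sE$, and put $f_i=\partial_iA_x\Pi'_xf'$. From the identity
\begin{equation*}
\Pi_{x+y}(A_{x+y}-A_x)\Pi'_x=0
\end{equation*}
we get $\sum_iy_i\Pi_{x+y}f_i=o(|y|)$. Multiply by $y_j/\epsilon^2$ and average over the ball $|y|\le\epsilon$. As $\epsilon\to0$, the left side tends to a positive multiple of $\Pi_xf_j$, and the right side tends to zero. Hence $\Pi_xf_j=0$, as required.

\begin{thebibliography}{99}
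\bibitem{Helstrom} C. W. Helstrom, {\it Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
\bibitem{Holevo} A. S. Holevo, {\it Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).
\bibitem{CDPS} G. Chiribella, G. M. D'Ariano, P. Perinotti, and M. F. Sacchi, Phys. Rev. A {\bf 70}, 062105 (2004); quant-ph/0403083.
\bibitem{CDPS2} G. Chiribella, G. M. D'Ariano, P. Perinotti, and M. F. Sacchi, Int. J. Quantum Inf. {\bf 4}, 453 (2006); quant-ph/0507007.
\bibitem{YKL} H. P. Yuen, R. S. Kennedy, and M. Lax, IEEE Trans. Inf. Theory {\bf 21}, 125 (1975).
\bibitem{Eldar} Y. C. Eldar, A. Megretski, and G. C. Verghese, IEEE Trans. Inf. Theory {\bf 50}, 1198 (2004).
\bibitem{Piani} M. Piani, M. Cianciaruso, T. R. Bromley, C. Napoli, N. Johnston, and G. Adesso, Phys. Rev. A {\bf 93}, 042107 (2016).
\bibitem{Meyer} J. J. Meyer, S. Khatri, D. Stilck Fran\c{c}a, J. Eisert, and P. Faist, {\it Quantum metrology in the finite-sample regime}, arXiv:2307.06370.
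\bibitem{CD} G. Chiribella and G. M. D'Ariano, J. Math. Phys. {\bf 45}, 4435 (2004).
\bibitem{HM} M. Hayashi and K. Matsumoto, J. Math. Phys. {\bf 49}, 102101 (2008).
\bibitem{YFG} K. Yamagata, A. Fujiwara, and R. D. Gill, Ann. Statist. {\bf 41}, 2197 (2013).
\bibitem{YCH} Y. Yang, G. Chiribella, and M. Hayashi, Commun. Math. Phys. {\bf 368}, 223 (2019).
\bibitem{KG} J. Kahn and M. Gu\c{t}\u{a}, Commun. Math. Phys. {\bf 289}, 597 (2009).
\bibitem{BGN} C. Butucea, M. Gu\c{t}\u{a}, and M. Nussbaum, Ann. Statist. {\bf 46}, 3676 (2018).
\bibitem{FY} A. Fujiwara and K. Yamagata, {\it Efficiency of estimators for locally asymptotically normal quantum statistical models}, arXiv:2209.00832.
\bibitem{Gill} R. D. Gill, {\it Asymptotics in quantum statistics}, math/0405571.
\bibitem{Shtarkov} Yu. M. Shtarkov, Probl. Inf. Transm. {\bf 23}, 175 (1987).
\bibitem{Rissanen} J. Rissanen, IEEE Trans. Inf. Theory {\bf 42}, 40 (1996).
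\bibitem{Hayashi} M. Hayashi, Commun. Math. Phys. {\bf 293}, 171 (2010).
\bibitem{FI} A. Fujiwara and H. Imai, J. Phys. A {\bf 41}, 255304 (2008).
\bibitem{Zhou} S. Zhou, {\it Quantum metrology of mixed states via purification}, arXiv:2605.03975.
\bibitem{GM} R. D. Gill and S. Massar, Phys. Rev. A {\bf 61}, 042312 (2000).
\bibitem{Matsumoto} K. Matsumoto, J. Phys. A {\bf 35}, 3111 (2002).
\bibitem{Keyl} M. Keyl, Rev. Math. Phys. {\bf 18}, 19 (2006).
\bibitem{Bradshaw} M. Bradshaw, P. K. Lam, and S. M. Assad, Phys. Rev. A {\bf 97}, 012106 (2018).
\end{thebibliography}
\end{document}
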